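# Proof of a unique second-order exceptional point in trapped and self-trapped Bose-Einstein condensates with attractive 1/r-interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variational and numerical calculations indicate that the collapse threshold of a condensate with attractive $1/r$-interaction is an exceptional point. We prove this for the exact Gross-Pitaevskii equation, for every strength of the $1/r$-interaction and every spherical harmonic trap. Anharmonic traps and self-trapping are included. As the negative scattering length is lowered there are exactly two, then one, then no radially symmetric nodeless states. The two states are the branches of one analytic function with a square-root singularity, and the Bogoliubov operator has a Jordan block of size four at the branch point. The proof rests on a formula for the third variation of the energy in which all terms have the same sign.

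## I. Introduction

An attractive contact interaction destroys a Bose-Einstein condensate once it exceeds a critical strength. In a harmonic trap, calculations show that the ground state disappears there by merging with an unstable state [1]. The same tangent bifurcation was found for gases with the gravity-like $1/r$-interaction of O'Dell et al. [2], both with and without a trap [3]. In astrophysics it sets the maximum mass of a dilute axion star [4].

Cartarius, Main and Wunner [5] identified the bifurcation of the self-trapped gas as an exceptional point, i.e., a branch point at which two eigenvalues and their wave functions coalesce. They used a Gaussian trial function and a numerical loop in the complex scattering length, and they conjectured that collapse thresholds have this character in general. Later work treated dipolar gases [6,7] and the collapse dynamics [8]. The threshold has also been computed numerically for the combination of trap and $1/r$-interaction [3,9].

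These studies rely on trial functions, on numerics, or on the assumption that the bifurcation is generic. That assumption is not harmless, since a dipolar ground state can lose stability in a pitchfork bifurcation instead [10]. Two rigorous results are closest to our problem. Without a trap, Luo [11] proved uniqueness and nondegeneracy of ground states at very small and very large $|\varepsilon|$, where $\varepsilon$ is the chemical potential. This does not reach the threshold. Luo, Yang and Yang [12] proved that there is a single nondegenerate turning point for the local equation with two power nonlinearities, which has neither a trap nor a long-range interaction.

In this paper we prove that the exact equation, with trap, contact and $1/r$-interaction acting together, has precisely one bifurcation of nodeless states, and that it is an exceptional point of second order. No parameter is assumed to be small or generic.

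The model and the result are given in Sec. II. In Sec. III we determine the second and third variations of the energy. The branch point is constructed in Sec. IV. Section V treats the linearized dynamics and weak dipolar forces, and Sec. VI concludes. Technical estimates are collected in the appendix.

## II. Bose-Einstein condensates with 1/r-interaction

### A. Model and main result

We consider

$$
\Big[-\Delta+V(r)+8\pi a|\psi|^2-\kappa\int d^3r'\,\frac{|\psi(\mathbf r')|^2}{|\mathbf r-\mathbf r'|}\Big]\psi=\varepsilon\psi,\qquad \|\psi\|=1, \tag{1}
$$

where

$$
V(r)=\sum_{j=1}^Jc_jr^{2j},\qquad c_j\ge0,\qquad \kappa\ge0,
$$

and $V$ and $\kappa$ do not both vanish. The monopolar gas of Refs. [3,5] has $\kappa=2$, and $a$ stands for the scaled scattering length $N^2a/a_u$. Self-trapping is the case $V=0$.

Let $\mathcal H$ be the space of real radial functions with finite norm, kinetic energy and trap energy. A *nodeless state* is a positive solution of (1) in $\mathcal H$. It is a critical point of the mean field energy $E$ on the unit sphere. We call it *degenerate* if the Hessian of $E$ on that sphere has a zero mode. For complex $a$ we continue (1) by replacing $|\psi|^2$ with $\psi^2$, also in the normalization. This is the continuation of Ref. [5] applied to real states.

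**Theorem.** *For every such $V$ and $\kappa$ there is an $a_c<0$ with the following properties.*

*(i) There are exactly two nodeless states $\psi_\pm$ for $a_c<a<0$, exactly one, $\psi_c$, for $a=a_c$, and none for $a<a_c$. The state $\psi_+$ is a nondegenerate local minimum of $E$. The state $\psi_-$ is a nondegenerate saddle with one descending direction.*

*(ii) For complex $a\ne a_c$ close to $a_c$, the continued equation has exactly two solutions near $(\psi_c,\varepsilon_c)$. They are the values of one holomorphic function at $\pm\sqrt{a-a_c}$, and*

$$
\begin{aligned}
\varepsilon_\pm&=\varepsilon_c\pm\alpha\,(a-a_c)^{1/2}+O(|a-a_c|),\\
E_\pm&=E_c+E_1(a-a_c)\mp\beta\,(a-a_c)^{3/2}+O(|a-a_c|^2),
\end{aligned} \tag{2}
$$

*with $\alpha,\beta>0$. One loop around $a_c$ exchanges the two wave functions without a change of sign.*

*(iii) At $a_c$ the zero eigenvalue of the radial Bogoliubov operator forms a single Jordan block of size four.*

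### B. Shape of the nodeless states

We put $g=-2a\ge0$ and

$$
u=\sqrt{4\pi}\,\psi,\qquad \rho=u^2,\qquad n=r^2\rho,\qquad m(r)=\int_0^rn\,ds .
$$

Integrals without limits run over $0<r<\infty$, and $\langle F\rangle=\int nF\,dr$. The energy is

$$
E=\int\Big[r^2u'^2+nV-\frac{\kappa mn}{r}-\frac g2n\rho\Big]dr ,
$$

and Eq. (1) reads

$$
u''+\frac2ru'=Wu,\qquad W=W_0-g\rho,\qquad W_0=V-\varepsilon-\Phi .
$$

Here $\Phi(r)=\kappa\int n(s)\,ds/\max(r,s)$, so that $W_0'=V'+\kappa m/r^2>0$. A nodeless state is smooth and decays at least exponentially (Appendix A).

We need the functions

$$
y=-\frac{ru'}u,\qquad z=ry'=y^2-y-r^2W,\qquad
\sigma=[(ru)']^2-Wn=\rho\,(1+z-y). \tag{3}
$$

Since $(ru)''=Wru$, we have $\sigma'=-nW'$. Integration from infinity gives

$$
p:=\sigma-\frac g2n\rho=\int_r^\infty n\Big(V'+\frac{\kappa m}{s^2}+\frac{g\rho}s\Big)ds>0 . \tag{4}
$$

Finally, let

$$
w=nr\Big(3V'+rV''+\frac{\kappa m}{r^2}+g\rho'\Big). \tag{5}
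$$

**Lemma 1.** *For $r>0$ every nodeless state has the following properties.*

*(a) $u'<0$.*

*(b) $z>gn/2$. In particular, $y$ increases strictly from $0$ to $\infty$.*

*(c) $-u'/r$ is decreasing, and $w$ changes sign at most once, from negative to positive.*

*Proof.* (a) The function $u'^2-W_0u^2+gu^4/2$ has derivative $-4u'^2/r-W_0'u^2<0$ and vanishes at infinity. It is therefore positive. Wherever $u'=0$ this gives $W<0$. Thus every critical point of $u$, including $r=0$, is a strict maximum, and there is none with $r>0$.

(b) We use a Pohozaev function, as is done for local equations in Ref. [12]. The function $H=r\rho\,(z-gn/2)$ vanishes at $0$ and at $\infty$, and

$$
H'=n\Big(\frac g2\rho-2W_0-rW_0'\Big).
$$

The bracket decreases strictly, because

$$
(2W_0+rW_0')'=3V'+rV''+\frac{\kappa m}{r^2}+\frac{\kappa n}r>0 .
$$

Hence $H$ first rises and then falls, so $H>0$.

(c) Let $U=\int_0^rus^2ds$. The equation gives $-r^2u'=AU$, where $A(r)$ is the average of $-W$ on $(0,r)$ with weight $us^2$. By (a), $A$ is positive and $W$ is increasing, so $A$ is decreasing. Therefore $-u'/r=AU/r^3$ decreases, and so does $-\rho'/r$.

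Next, $-r^2\rho'/m=2A\,uU/m$. Let $\bar y_j$ be the average of $y$ on $(0,r)$ with weight $u^js^2$. From $(r^3u^j)'=(3-jy)r^2u^j$ we obtain

$$
r\frac d{dr}\ln\frac{uU}m=-y+(3-\bar y_1)-(3-2\bar y_2)=(\bar y_2-y)+(\bar y_2-\bar y_1)\le0 .
$$

The inequality holds because $y$ increases and $u$ decreases. Thus both $r/(-\rho')$ and $m/(-r^2\rho')$ increase. Since $3V'+rV''$ is a combination of odd powers with nonnegative coefficients, $w/(-nr\rho')$ is nondecreasing. ∎

## III. Variations of the mean field energy

### A. Expansion to third order

Write a variation of the density as $\delta n=nf$ with $\langle f\rangle=0$, and let $m_f=\int_0^rnf\,ds$. The Hessian is

$$
Q=\int\Big[\frac12nf'^2-gn\rho f^2-\frac{\kappa m_f^2}{r^2}\Big]dr . \tag{6}
$$

We call $f$ *admissible* if it is a smooth even function of $r$ and it and all its derivatives are polynomially bounded. Admissible variations are dense, and every zero mode is admissible (Appendix A).

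As in the theory of stellar pulsations, we describe the variation by the relative inward displacement $B$ of the mass shells:

$$
B=\frac{m_f}{rn},\qquad f=\frac{(nrB)'}n,\qquad e:=rB' .
$$

The functions $f$ and $B$ are admissible together. A uniform compression has constant $B$ and $e=0$.

Now move the shell at $r$ to $X=r/(1+tB)$. This path is chosen because it makes the $1/r$ energy linear in $t$. With $\zeta=B+e$,

$$
Z:=\frac1{X'}=1+t\zeta+t^2e^2-t^3e^2(B-e)+O(t^4).
$$

Let $v=ru$. The displaced function is $v\sqrt Z$, and its kinetic energy is

$$
\int\Big(Zv'+\frac12vZ'\Big)^2dr=\int\Big(\frac12\sigma Z^2+\frac14nZ'^2\Big)dr .
$$

This is the known fact that the one-dimensional Fisher information is quadratic in the density when mass is used as the coordinate. The total energy is

$$
E(t)=\int\Big[\frac12\sigma Z^2+\frac14nZ'^2+nV(X)-\frac{\kappa mn}r(1+tB)-\frac g2n\rho Z(1+tB)^2\Big]dr .
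$$

At a stationary state $E(t)=E+\frac12Qt^2+Ct^3+O(t^4)$. Reading off the coefficients gives

$$
\begin{aligned}
Q&=\int\Big[\sigma(\zeta^2+2e^2)+\tfrac12n\zeta'^2+n(2rV'+r^2V'')B^2-gn\rho\,(e^2+3B^2+2Be)\Big]dr,\\
C&=\int\Big[2\sigma e^3+nee'\zeta'-nV_3B^3-\tfrac g2n\rho\,(e^3+Be^2+\zeta B^2)\Big]dr,
\end{aligned}
$$

where $V_3=rV'+r^2V''+r^3V'''/6\ge0$. The calculation is literal for compactly supported $B$, and Appendix A extends it to all admissible $B$.

We integrate by parts with the help of

$$
\zeta'=e'+\frac er,\qquad \zeta^2=e^2+(rB^2)',\qquad r^2(3B^2+2Be)=(r^3B^2)',
$$

$$
3r^2\zeta B^2=(r^3B^3)',\qquad \sigma'=-nW',\qquad (r\rho)'=\rho(1-2y).
$$

All boundary terms vanish, and we find

$$
Q=\int\Big[\frac12ne'^2+ke^2+wB^2\Big]dr, \tag{7}
$$

$$
C=\int\Big[n\,e\,e'^2+l\,e^3-\frac g2n\rho\,Be^2-n\Big(V_3+\frac23g\rho y\Big)B^3\Big]dr . \tag{8}
$$

By (3), (4) and Lemma 1(b), the two new coefficients are positive:

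$$
\begin{aligned}
k&=3\sigma+\rho y-gn\rho=2p+\rho(1+z)>\rho(1+z),\\
l&=2\sigma-\tfrac g2n\rho+\tfrac13\rho(2y-1)=p+\tfrac13\big[\sigma+\rho(1+2z)\big]>0 .
\end{aligned} \tag{9}
$$

For $g=0$ we have $w>0$, so $Q$ is positive definite. Degenerate states therefore have $g>0$.

### B. Number of unstable directions

**Lemma 2.** *At any nodeless state, $Q$ has at most one negative or zero direction. In particular, at a degenerate state $Q\ge0$ and the zero mode is unique up to a factor.*

*Proof.* Let $x=4y-3$. By Lemma 1(b), $x$ has a single zero $r_0$, which is simple. We show that $Q>0$ for every admissible $B\ne0$ with $B(r_0)=0$. Put

$$
\Gamma=-g\,rn\rho\Big(\frac12+\frac2x\Big).
$$

From $(rn\rho)'=-xn\rho$ and $rx'=4z$ we get

$$
\Gamma'-2gn\rho y=gn\rho\Big(\frac12+\frac{8z}{x^2}\Big).
$$

The function $\Gamma B^2$ vanishes at $0$, $r_0$ and $\infty$, so we may add $\int(\Gamma B^2)'dr=0$ to (7). Since $w\ge-2gn\rho y$,

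$$
Q\ge\int\frac12ne'^2dr+\int\Big[ke^2+\frac{2\Gamma}rBe+gn\rho\Big(\frac12+\frac{8z}{x^2}\Big)B^2\Big]dr .
$$

The last bracket is a nonnegative form in $(e,B)$ provided that

$$
\frac k\rho\Big(\frac{x^2}2+8z\Big)\ge gn\Big(2+\frac x2\Big)^2 .
$$

This follows from $k/\rho>1+z$, from $gn<2z$, and from the identity

$$
(1+z)\Big(\frac{x^2}2+8z\Big)-2z\Big(2+\frac x2\Big)^2=\frac12(x-4z)^2 .
$$

Thus $Q\ge\frac12\int ne'^2dr$. The right-hand side vanishes only if $e=0$, and then $B\equiv B(r_0)=0$.

Every two-dimensional space of admissible functions contains a nonzero $B$ with $B(r_0)=0$. Hence $Q$ cannot be nonpositive on such a space. Zero modes are admissible, and negative directions can be approximated by admissible ones, so the lemma follows. ∎

### C. The zero mode

**Lemma 3.** *At a degenerate nodeless state the zero mode can be chosen such that $B>0$ and $e\le0$. Consequently $C<0$.*

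*Proof.* We first show that $f$ is monotone. Let $\chi_s(r)=\mathbf 1_{r<s}-m(s)$. Then

$$
f(r)=\int[-f'(s)]\,\chi_s(r)\,ds,\qquad
m_f(r)=\int[-f'(s)]\,m(r_<)\,[1-m(r_>)]\,ds, \tag{10}
$$

where $r_<$ and $r_>$ are the smaller and the larger of $r$ and $s$. The second kernel is positive.

We also have $\int n\rho\,\chi_s\chi_{s'}dr>0$. Indeed, under the probability measure proportional to $n\rho\,dr$, the two decreasing functions $\chi_s$ and $\chi_{s'}$ have nonnegative covariance. Each also has positive mean, because $\rho$ decreases strictly.

Both attractive terms in (6) are thus quadratic forms in $f'$ with nonnegative kernels, and the contact kernel is strictly positive. If $f'$ took both signs, replacing it with $-|f'|$ in (10) would leave the kinetic term unchanged and make $Q$ negative. This contradicts Lemma 2. We may therefore take $f'\le0$, and (10) then gives $B>0$.

Next we use that the bilinear form belonging to (7) vanishes between $B$ and any admissible $B_1$. The choice $B_1=1$ gives $\int wB\,dr=0$. Together with Lemma 1(c), this implies

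$$
\Sigma(r):=\int_0^rwB\,ds\le0\quad\text{for all }r .
$$

Now choose $B_1=\int_0^re_1\,ds/s$ with $e_1\in C_c^\infty(0,\infty)$. Then $\int wBB_1dr=-\int\Sigma e_1dr/r$, and so

$$
-\frac12(ne')'+ke=\frac\Sigma r\le0 .
$$

Multiplying by $e_+=\max(e,0)$ and integrating gives $\int(\frac12ne_+'^2+ke_+^2)\,dr\le0$. Hence $e\le0$.

With $B>0$, $e\le0$ and (9), every term in (8) is nonpositive. The last term is strictly negative. ∎

## IV. Analytic continuation of the Gross-Pitaevskii system

### A. Branch point structure of the energies

Let $\psi_c$ be any degenerate nodeless state, at $g=g_c=-2a_c$, and let $f$ be its zero mode as chosen in Lemma 3. The linearization of (1) is

$$
-\frac{(nf')'}{2n}-g\rho f-\kappa\int\frac{n(s)f(s)}{\max(r,s)}ds=c, \tag{11}
$$

where the constant $c$ is the variation of the chemical potential. We obtain $c$ by integrating (11) against $n$. Since $nf=(nrB)'$, the following two quantities have definite signs:

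$$
\begin{aligned}
I&:=\langle\rho f\rangle=2\langle\rho yB\rangle>0,\\
c&=-\langle(\Phi+g\rho)f\rangle=-\Big\langle B\Big(\frac{\kappa m}r+2g\rho y\Big)\Big\rangle<0 .
\end{aligned} \tag{12}
$$

We now carry out a Lyapunov-Schmidt reduction. Parametrize the unit sphere by

$$
\psi=(1-\|h\|^2)^{1/2}\psi_c+h,\qquad h=\tfrac12\tau\psi_cf+h_\perp,
$$

with $h_\perp$ orthogonal to $\psi_c$ and $\psi_cf$. The energy is analytic in $(h,g)$. Its Hessian is Fredholm (Appendix A), and by Lemma 2 it is positive definite in $h_\perp$. The analytic implicit function theorem gives a locally unique stationary value $h_\perp(\tau,g)$, for complex as well as real arguments.

The nearby solutions of (1) are the stationary points in $\tau$ of the reduced energy

$$
\mathcal E(\tau,g)=\mathcal E(0,g)+I(g_c-g)\tau+C\tau^3+O\big(|\tau|^4+|\tau|^2|g-g_c|+|\tau||g-g_c|^2\big). \tag{13}
$$

The mixed coefficient follows from $\partial_gE=-\frac12\langle\rho\rangle$. The cubic coefficient is the number $C$ of Eq. (8). This is because, at a critical point, the third derivative along a curve tangent to a zero mode depends only on the tangent vector.

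Since $I\ne0$, the equation $\partial_\tau\mathcal E=0$ has a unique analytic solution $g(\tau)$. In terms of the scattering length it reads

$$
a-a_c=\frac{\tau^2}{\lambda^2}\,[1+O(\tau)],\qquad \lambda=\Big(\frac{2I}{3|C|}\Big)^{1/2}. \tag{14}
$$

Thus $\tau$ is a holomorphic function of $\sqrt{a-a_c}$, with the two values $\tau_\pm=\mp\lambda\sqrt{a-a_c}+O(|a-a_c|)$.

By (11), $d\varepsilon/d\tau=c$ at $\tau=0$. Inserting $\tau_\pm$ into $\varepsilon(\tau)$ and into (13) gives (2) with

$$
\alpha=|c|\lambda,\qquad E_1=\langle\rho\rangle,\qquad \beta=2|C|\lambda^3 .
$$

The square-root splitting of the chemical potential and the weaker splitting of the energy, derived for a Gaussian in Ref. [5], therefore hold for the exact solutions.

### B. Behavior of the wave functions

The wave function is holomorphic in $\tau$:

$$
\psi_\pm=\psi_c\Big(1\mp\tfrac12\lambda f\sqrt{a-a_c}\Big)+O(|a-a_c|).
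$$

A loop around $a_c$ exchanges $\tau_+$ and $\tau_-$. It maps $\psi_\pm$ to $\psi_\mp$, with no change of sign.

For real $a<a_c$ close to $a_c$ the two solutions are complex conjugates, and $\operatorname{Im}\varepsilon_\pm\ne0$. For real $a>a_c$ they are real. They are also nodeless: the lowest eigenvalue of the mean field Hamiltonian is simple and isolated, so $\varepsilon_\pm$ remains the lowest eigenvalue under a small perturbation.

Along the two branches $\partial_\tau^2\mathcal E=6C\tau+O(\tau^2)$. Hence $\psi_+$ is a nondegenerate minimum and $\psi_-$ is a nondegenerate saddle with one descending direction.

### C. Number of states

We have shown that every degenerate state is isolated, and that one minimum and one saddle annihilate there as $g$ increases. Every nondegenerate state continues uniquely in $g$. To count the states we use the following bounds, which are proved in Appendix B.

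**Lemma 4.** *There are no nodeless states for large $g$. The pairs $(g,\psi)$ with $g\ge g_0$ form a compact set for each $g_0>0$. So do the pairs with $g\ge0$ and $Q\ge0$. If $V\neq0$, this remains true when $\kappa$ varies in a compact interval.*

At $g=0$ every nodeless state has $Q>0$, and there is exactly one such state. For $V\ne0$ we see this by lowering $\kappa$ to zero. By compactness and nondegeneracy the number of states does not change, and the linear equation has one nodeless state. For $V=0$ we use the theorem that $-\Delta\phi+\phi=(|\mathbf r|^{-1}*\phi^2)\phi$ has exactly one positive radial solution in $H^1(\mathbb R^3)$ [13]. Exactly one rescaling of it solves (1).

By Lemmas 2 and 4 there are only finitely many degenerate states. The number of states with $Q>0$ equals one at $g=0$ and zero for large $g$. It drops by one at each degenerate state and is constant otherwise. There is therefore exactly one degenerate state.

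For $g>0$ the total number of nodeless states can change only at this value $g_c$, and it vanishes for large $g$. It is thus zero for $g>g_c$, one at $g_c$, and two for $0<g<g_c$. This proves parts (i) and (ii) of the theorem.

## V. Linearized dynamics and weak dipolar forces

Let $L_-=-\Delta+W$, and let $L_+$ be the linearization of (1) at fixed $\varepsilon$ for real perturbations. A small perturbation $h_1+ih_2$ evolves under the Bogoliubov operator

$$
\mathcal B(h_1,h_2)=(L_-h_2,\,-L_+h_1).
$$

We construct its Jordan chain on radial functions at $a_c$, following the standard argument for marginally stable solitary waves [14].

The operator $L_-$ is nonnegative, and its kernel is spanned by $\psi_c$. For $h=\psi_cf/2$, Eq. (11) says that $L_+h=c\psi_c$. Since $c\ne0$, any element of $\ker L_+$ is orthogonal to $\psi_c$. It is then a zero mode of $Q$, hence a multiple of $h$, and therefore zero. So $L_+$ is invertible and $\ker\mathcal B$ is one-dimensional.

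Because $h\perp\psi_c$, we can solve $L_-\eta=h$. The operator $\mathcal B$ then acts as

$$
(L_+^{-1}\eta/c,\,0)\mapsto(0,\,-\eta/c)\mapsto(-h/c,\,0)\mapsto(0,\,\psi_c)\mapsto0 .
$$

A fifth vector would require $L_+^{-1}\eta\perp\psi_c$. However, the scalar product is $(\psi_c,L_+^{-1}\eta)=(\eta,L_-\eta)/c\ne0$. This proves part (iii).

The exceptional point also survives a weak breaking of spherical symmetry.

**Corollary.** *Add to (1) a sufficiently weak dipole-dipole interaction and, if $V\ne0$, a sufficiently small anisotropic quadratic potential. Among inversion-symmetric wave functions there is then a branch point near $a_c$ with the properties stated in part (ii).*

*Proof.* We decompose $L_+$ into angular momentum sectors, as in Ref. [15]. In the sector $\ell$ its nonlocal part has the negative kernel

$$
-\frac{2\kappa}{2\ell+1}\,u(r)\,\frac{r_<^\ell}{r_>^{\ell+1}}\,u(s),
$$

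whose modulus decreases with $\ell$. Differentiating (1) gives $L_+^{(1)}(-u')=V'u\ge0$, and $-u'>0$. By the Perron-Frobenius argument, $L_+^{(1)}\ge0$. The stronger centrifugal barrier then makes $L_+^{(\ell)}$ strictly positive for $\ell\ge2$.

The reduction (13) therefore holds among all inversion-symmetric functions, and it depends analytically on the added couplings. The system $\partial_\tau\mathcal E=\partial_\tau^2\mathcal E=0$ has Jacobian $6CI\ne0$ with respect to $(\tau,g)$. Its solution thus persists, and by continuity $C$, $I$ and $c$ keep their signs. ∎

## VI. Conclusion

For a condensate with attractive $1/r$-interaction, in any spherical harmonic trap or without one, the nodeless states exist precisely down to one critical scattering length. That point is an exceptional point of second order of the exact Gross-Pitaevskii equation. This proves the result that Ref. [5] obtained variationally and numerically for self-trapping. It also establishes the conjecture made there along the whole threshold line of the trapped monopolar gas, for a class of anharmonic traps, and for weakly dipolar gases in nearly spherical traps.

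The mechanism is visible in Eq. (8). The critical mode compresses every shell, and it compresses the inner shells most strongly. All contributions to the third variation then have the same sign.

Our analysis of the complex solutions is local, and it does not supply the numerical value of $a_c$, which is $-1.0251$ for self-trapping [3]. Strongly anisotropic traps and strong dipolar forces are not covered. In the latter case other bifurcations are known to occur [7,10].

## Appendix A: Decay and admissible variations

Nodeless states are smooth by elliptic regularity. If $V\ne0$, then $W\to\infty$. If $V=0$, then $\varepsilon$ is the lowest eigenvalue of an operator with an attractive Coulomb tail, so $W\to-\varepsilon>0$. In both cases the Hessian is a positive definite operator plus a relatively compact one, and is therefore Fredholm.

The standard asymptotics of the decaying solution of $v''=Wv$ give $y/r\sim\sqrt W$. By (3), all derivatives of $y$ are polynomially bounded. Moreover,

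$$
\int_r^\infty ns^j\,ds\le M_j\,n(r)\,r^j\qquad(r\ge1). \tag{A1}
$$

Since $m_f=-\int_r^\infty nf\,ds$, this shows that $B$ is admissible whenever $f$ is. The converse follows from $f=3B+e-2yB$. Functions $f$ that are constant for large $r$ already give a dense set of variations.

Let $f$ be a zero mode. By (11), $(-\Delta+W-2g\rho)(uf)$ equals $u$ times a bounded function. For large $r$ we have $W-2g\rho>0$ and

$$
(-\Delta+W-2g\rho)(ru)=u\Big(\frac{2y-2}r-2g\rho r\Big)\ge M^{-1}u
$$

with a constant $M>0$. The maximum principle gives $f=O(r)$. Integrating (11) from infinity and using (A1) bounds $f'$, and (11) then bounds the higher derivatives. Thus $f$ is admissible.

Finally, consider the displaced wave function of Sec. III A. Its Taylor coefficients up to order $t^3$ are sums of products of powers of $r$ with $u$, $B$ and their derivatives. For admissible $B$, replace $B$ with $B\,\theta(r/R)$, where $\theta$ is a smooth cutoff, and let $R\to\infty$. These coefficients converge in $\mathcal H$, and the integrals (7) and (8) converge too. The limiting cubic Taylor polynomial has unit norm up to $O(t^4)$. After normalization it is a smooth curve on the unit sphere with tangent $\psi f/2$ and energy $E+\frac12Qt^2+Ct^3+O(t^4)$.

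## Appendix B: Proof of Lemma 4

Here $M$ denotes constants that do not depend on $g$ or on the state. Since $-u'/r$ decreases, $u(r/\sqrt2)\ge-ru'(r)/4$. This gives $\langle y^2\rangle\le16\cdot2^{3/2}$.

Integration by parts yields $\langle y\rangle=3/2$ and $\langle z\rangle=2\langle y^2\rangle-9/2$. From (3) and (4) we then obtain

$$
\langle r^3V'+\kappa mr+gn\rangle=3\int r^2p\,dr\le3\langle1+z-y\rangle\le M . \tag{B1}
$$

Let $R=\langle r\rangle$. Jensen's inequality gives $R^3V'(R)\le\langle r^3V'\rangle$. Since $m$ increases and $\langle m\rangle=1/2$, we also have $\langle mr\rangle\ge R/2$. Hence $R\le M$.

At least half of the mass lies in $r\le2R$, so $\langle n\rangle\ge1/(8R)$. Therefore $g\le MR$, and $g$ is bounded. The averages $\langle V\rangle$, $\langle rV'\rangle$ and $\langle r^2V''\rangle$ are bounded by (B1) as well.

It remains to bound the kinetic energy $K$. With $D=\langle\Phi\rangle$ and $P=g\langle\rho\rangle$, the virial theorem and Eq. (1) give

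$$
2K=\langle rV'\rangle+\tfrac12D+\tfrac32P,\qquad \varepsilon=K+\langle V\rangle-D-P . \tag{B2}
$$

*States with $g\ge g_0$.* By (3), $\langle r^2W\rangle=3-\langle y^2\rangle$. Using $\Phi\le\kappa/r$, we find

$$
-\varepsilon\langle r^2\rangle\le3+\kappa R+g\langle n\rangle\le M .
$$

Since $\langle r^2\rangle\ge R^2\ge(g_0/M)^2$, the quantity $-\varepsilon$ is bounded above. Eliminating $P$ from (B2) gives $K=2\langle rV'\rangle+3\langle V\rangle-2D-3\varepsilon$, so $K$ is bounded.

*States with $Q\ge0$.* Taking $B=1$ in (7) gives $\frac32P\le\langle3rV'+r^2V''\rangle+\frac12D$. Also $D\le\kappa\langle1/r\rangle\le\kappa\sqrt K$. By (B2), $2K\le M+\kappa\sqrt K$, so $K$ is bounded.

In both cases a sequence of states is bounded in $\mathcal H$, and $\varepsilon$ is bounded. The radial compact embedding and the moment bounds (B1) give a subsequence that converges in $L^2\cap L^4$, with $\langle V\rangle$, $D$ and $P$ converging. The limit is a normalized nonnegative solution, and hence a nodeless state. The second identity in (B2) shows that $K$ converges too, so the convergence holds in $\mathcal H$. The condition $Q\ge0$ passes to the limit. If $V\ne0$, all constants are uniform for bounded $\kappa$. ∎
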